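\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\BNC}{BNC}
\DeclareMathOperator{\K}{K}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\title{On the Invariance Equation for Bi-R-Diagonal Pairs of Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Katsimpas, a pair $(X,Y)$ is bi-R-diagonal exactly when it has the same joint $*$-distribution as $(ZX,YW)$, where $(Z,W)$ is a $*$-bi-free bi-Haar unitary pair. We solve this invariance equation for an arbitrary pair $(Z,W)$, assuming only that $X^*X$, $XX^*$, $Y^*Y$ and $YY^*$ have non-zero expectation. Every solution is bi-R-diagonal unless $Z$ or $W$ is distributed as a scalar, and the pairs that can replace the bi-Haar unitary pair are determined. We also characterize bi-R-diagonality by $*$-moments and classify the centred idempotent pairs of unitaries.
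\end{abstract}

\maketitle

\section{Introduction}

R-diagonal operators were introduced in \cite{NS97} as a common generalization of Haar unitaries and circular elements. They are defined by a vanishing condition on free cumulants, and they owe much of their usefulness to a symmetry: $x$ is R-diagonal precisely when $x$ and $ux$ have the same $*$-distribution, where $u$ is a Haar unitary $*$-free from $x$. In \cite[Theorem 1.2]{NSS}, invariance under free unitaries was related to a condition on $*$-moments and to freeness with amalgamation, and the arguments given there allow a centred unitary in the place of $u$. The operator-valued counterpart is \cite[Theorem 3.1]{BD}.

In bi-free probability \cite{V}, the corresponding objects are the bi-R-diagonal pairs defined in \cite{Sk}. Katsimpas proved in \cite[Theorems 4.6 and 4.8]{Kat} that, if $(Z,W)$ is a bi-Haar unitary pair which is $*$-bi-free from $(X,Y)$, then $(X,Y)$ is bi-R-diagonal if and only if
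\begin{equation}\label{eq:inv}
(ZX,YW)\text{ and }(X,Y)\text{ have the same joint $*$-distribution.}
\end{equation}
A characterization by $*$-moments was left open there. Gao \cite[Theorem 3.3]{Gao} obtained one, together with invariance under free unitaries, when $X$ and $Y$ are left and right multiplication operators of a finite von Neumann algebra. Hasebe and Huang \cite[Section 3]{HH} showed that exactly five distributions of commuting unitaries are idempotent for the product in \eqref{eq:inv}. In both of these results the left and right operators commute, which is not required in bi-free probability.

This paper treats \eqref{eq:inv} with no hypothesis on $(Z,W)$ and with no commutation or traciality assumption. Call $(X,Y)$ \emph{non-degenerate} if $X^*X$, $XX^*$, $Y^*Y$ and $YY^*$ have non-zero expectation. For such a pair, \eqref{eq:inv} forces $Z^*Z$, $ZZ^*$, $W^*W$ and $WW^*$ to be distributed as the constant $1$ (Proposition \ref{prop:forced}). We then call $(Z,W)$ \emph{quasi-unitary}. Non-degeneracy is used only for this step, so the one situation that we do not treat is that of a degenerate pair together with a multiplier that is not quasi-unitary.

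We show that \eqref{eq:inv} implies the bi-R-diagonality of $(X,Y)$ as soon as neither $Z$ nor $W$ is distributed as a scalar (Theorem \ref{thm:rigid}), and that this restriction is necessary. The pairs that can replace the bi-Haar unitary pair in the theorem of Katsimpas are exactly the quasi-unitary pairs with $\varphi(W^*Z)=\varphi(ZW^*)=1$ and $|\varphi(Z)|<1$ (Theorem \ref{thm:test}). The solutions of \eqref{eq:inv} for every other quasi-unitary pair are described in Theorem \ref{thm:all}, which is a bi-free analogue of the theorems of Kawada--It\^o \cite{KI} and Choquet--Deny \cite{CD}. Outside one exceptional family, the part of Haar measure is played by an idempotent distribution attached to $(Z,W)$, which we compute when $Z$ and $W$ are unitaries not distributed as scalars (Theorem \ref{thm:limit}). In contrast with the commuting case, the centred idempotent pairs of unitaries include a family indexed by two arbitrary probability measures on the circle (Corollary \ref{cor:idem}). The moment characterization is proved for all pairs in Theorem \ref{thm:moments}. It combines the centring of alternating words from \cite{NSS} with the centring along $\chi$-intervals from \cite{Ch}.

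Section \ref{sec:prelim} fixes the notation and recalls the facts that we use. Section \ref{sec:products} studies products and iterated products of $*$-bi-free pairs. Section \ref{sec:distr} contains the main theorems, along with examples on the role of their hypotheses.

\section{Preliminaries and Notation}\label{sec:prelim}

Throughout, $(\mathcal A,\varphi)$ is a unital $*$-algebra with a positive unital linear functional. A \emph{distribution} is a positive unital linear functional $\mu$ on the free $*$-algebra $\C\langle x,x^*,y,y^*\rangle$. The distribution of a pair $(X,Y)$ in $\mathcal A$ is given on words by $\mu(w)=\varphi(w(X,Y))$. Distributions are said to converge when they converge on every word.

By the GNS construction, every distribution comes from adjointable operators on a pre-Hilbert space $H$ with a unit vector $\xi$, where $\varphi=\langle\,\cdot\,\xi,\xi\rangle$. In any such space, $P$ denotes the projection onto $\C\xi$, and we put $Q=1-P$ and $H^\circ=QH$.

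\subsection{Words and Bi-Non-Crossing Partitions}
The letters $x,x^*$ are \emph{left} letters and $y,y^*$ are \emph{right} letters. The \emph{$\chi$-order} of a word $w=w_1\cdots w_n$ lists its left letters from first to last, and then its right letters from last to first. Subscripts always refer to the natural order. When we speak of ``the letter $k$'', we mean the $k$-th letter in the $\chi$-order.

The partitions of the letters of $w$ that are non-crossing in the $\chi$-order form the lattice $\BNC(w)$, with largest element $1_w$. For a set $V$ of letters, $w|_V$ is the corresponding subword, written in the natural order. Its $\chi$-order is the one inherited from $w$. For a function $f$ on words, we write $f_\pi(w)=\prod_{V\in\pi}f(w|_V)$.

\subsection{Bi-Free Cumulants and the Free Product Model}
The \emph{bi-free cumulants} $\kappa^\mu$ of a distribution $\mu$ are defined recursively by
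\begin{equation}\label{eq:mc}
\mu(w)=\sum_{\pi\in\BNC(w)}\kappa^\mu_\pi(w).
\end{equation}
The same definition applies to any sequence of operators labelled as left or right. We use two results of Charlesworth, Nelson and Skoufranis.

\begin{theorem}[{\cite[Theorem 4.3.1]{CNS1}, \cite[Theorem 9.1.5]{CNS2}}]\label{thm:CNS}\leavevmode
\begin{enumerate}[(i)]
\item Two pairs are $*$-bi-free if and only if every bi-free $*$-cumulant with entries from both pairs vanishes.
\item Suppose that each of the $n$ entries of a bi-free cumulant is a product of two operators with the same label. Let $\widehat0$ be the partition of the $2n$ factors into these products. Then the cumulant is the sum of the cumulants $\kappa_\tau$ of the $2n$ factors, over all bi-non-crossing $\tau$ whose join with $\widehat0$ has one block.
\end{enumerate}
\end{theorem}

We also use the model of \cite{V}. Two pairs acting on $(H_1,\xi)$ and $(H_2,\xi)$ become $*$-bi-free on the space
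\[
\C\xi\oplus\bigoplus_{k\ge1}\ \bigoplus_{i_1\ne i_2\ne\cdots\ne i_k}H_{i_1}^\circ\otimes\cdots\otimes H_{i_k}^\circ,
\]
where left and right operators act through the left and right regular $*$-representations $\lambda_i$ and $\rho_i$. With the convention $\xi\otimes h=h=h\otimes\xi$, the following hold for $i\ne j$.
\begin{enumerate}
\item[(F1)] $\lambda_i(S)$ and $\rho_i(S)$ both restrict to $S$ on $H_i$.
\item[(F2)] $\lambda_i(S)$ commutes with $\rho_j(S')$.
\item[(F3)] $\lambda_i(S)h=S\xi\otimes h$ if the tensor $h$ begins in $H_j^\circ$, and $\rho_i(S)h=h\otimes S\xi$ if it ends in $H_j^\circ$. In particular, $\lambda_i(S)\rho_i(S')h=\rho_i(S')\lambda_i(S)h=S\xi\otimes h\otimes S'\xi$ for $h\in H_j^\circ$.
\end{enumerate}
We omit $\lambda_i$ and $\rho_i$ from the notation.

If $(Z,W)$ and $(X,Y)$ are $*$-bi-free with distributions $\nu$ and $\mu$, then $\nu\odot\mu$ denotes the distribution of $(ZX,YW)$. The operation $\odot$ is associative. We call $\mu$ \emph{$\nu$-invariant} if $\nu\odot\mu=\mu$, which is condition \eqref{eq:inv}. The \emph{parameters} of $\nu$ are
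\[
a=\varphi(Z),\qquad b=\varphi(W),\qquad c=\varphi(W^*Z),\qquad d=\varphi(ZW^*).
\]

\subsection{Alternating Words and Bi-R-Diagonal Pairs}
A word is \emph{alternating} if it has even length and its starred and unstarred letters alternate in the $\chi$-order. Equivalently, they alternate when the $\chi$-order is read cyclically.

\begin{definition}[\cite{Sk,Kat}]
A distribution $\mu$, or a pair with that distribution, is \emph{bi-R-diagonal} if $\kappa^\mu(w)=0$ for every word $w$ that is not alternating.
\end{definition}

By \eqref{eq:mc} and induction on the length, a bi-R-diagonal distribution is determined by its values on alternating words. The basic example is a \emph{bi-Haar unitary pair}, that is, a pair distributed as $(u,u)$ for a Haar unitary $u$ \cite[Corollary 2.26]{Kat}.

It will be convenient to cut alternating words into pieces of length two. Put $e(x)=e(y^*)=1$ and $e(x^*)=e(y)=0$.

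\begin{lemma}\label{lem:pieces}
Let $w=w_1\cdots w_{2m}$ be alternating and let $p_k=w_{2k-1}w_{2k}$. Then every word $p_jp_{j+1}\cdots p_k$ is alternating, and $e(w_{2k}^*)=e(w_{2k+1})$ for $k<m$.
\end{lemma}

\begin{proof}
In the $\chi$-order, $w_1$ comes first if it is a left letter and last if it is a right letter. Hence $e(w_1)=1$ exactly when the letter $1$ is unstarred.

Deleting $p_1$ removes two letters from the ends of the $\chi$-order, so $p_1$ and the remaining word are alternating. If $w_1,w_2$ are on the same side, then $w_2^*=w_1$, and the deletion does not change whether the letter $1$ is starred. If they are on different sides, then $e(w_2^*)=1-e(w_1)$, and the deletion does change it. In both cases $e(w_3)=e(w_2^*)$. Finally, the letters of $p_m$ are adjacent in the $\chi$-order, so deleting $p_m$ also leaves an alternating word. The lemma follows by induction.
\end{proof}

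For such a word we evaluate the pieces at a pair with distribution $\mu$ and set
\[
\beta^\mu(w)=\langle p_1Qp_2Q\cdots Qp_m\xi,\xi\rangle.
\]
This is the Boolean cumulant \cite{SW} of $p_1,\dots,p_m$. Inserting $1=P+Q$ between consecutive pieces shows that the values of $\mu$ and of $\beta^\mu$ on alternating words determine each other.

\section{Operations Involving Arbitrary $*$-Bi-Free Pairs}\label{sec:products}

In this section we express $\nu\odot\mu$ in terms of $\nu$ and $\mu$, and then study the powers of $\nu$.

\begin{notation}
Place the letters $1,\dots,n$ of a word $w$ on a circle, and call the space between the letters $k$ and $k+1$ (modulo $n$) the \emph{slot} $k$. In $w(ZX,YW)$, each letter acquires a \emph{companion} from $\{Z,Z^*,W,W^*\}$. In the $\chi$-order of the $2n$ factors, the companion immediately precedes an unstarred letter and immediately follows a starred one. So the companion of the letter $k$ lies in slot $k-1$ in the first case, and in slot $k$ in the second.

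For $\pi\in\BNC(w)$, let $\K(\pi)$ be the largest partition of the companions whose union with $\pi$ is bi-non-crossing. Two companions are in the same block of $\K(\pi)$ when they lie in the same slot, or in slots $k<l$ such that $\{k+1,\dots,l\}$ is a union of blocks of $\pi$. Identifying each companion with its letter, we regard $\K(\pi)$ as an element of $\BNC(w)$. The \emph{weight} of $w$ is
\[
\omega(w)=\nu_{\K(1_w)}(w).
\]
\end{notation}

The weight has one factor for each non-empty slot. A slot with one companion contributes $a$, $\bar a$, $b$ or $\bar b$. A slot with two companions contributes $c$, $\bar c$, $d$, $\bar d$, or the expectation of one of $Z^*Z$, $ZZ^*$, $W^*W$, $WW^*$. A word is alternating exactly when no slot contains just one companion.

By Theorem \ref{thm:CNS}(i), $(\nu\odot\mu)(w)$ is the sum of $\kappa^\mu_\pi(w)\kappa^\nu_\sigma(w)$ over all $\pi$ and all $\sigma\le\K(\pi)$. Summing over $\sigma$, as in \cite[Lecture 14]{NS06} and \cite[Section 5]{CNS1}, gives
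\begin{equation}\label{eq:prod}
(\nu\odot\mu)(w)=\sum_{\pi\in\BNC(w)}\kappa^\mu_\pi(w)\,\nu_{\K(\pi)}(w).
\end{equation}
In particular $\odot$ is jointly continuous. Moreover $(\nu\odot\mu)(w)=\nu(w)\mu(w)$ if $w$ is a single letter or an alternating word of length two.

The next lemma refines the absorption theorem \cite[Theorem 3.2]{Kat}, and its proof adapts the argument given there.

\begin{lemma}\label{lem:lead}
Let $w$ be a non-alternating word, and suppose that $\kappa^\mu$ vanishes on all shorter non-alternating words. Then
\[
\kappa^{\nu\odot\mu}(w)=\omega(w)\,\kappa^\mu(w).
\]
In particular, $\nu\odot\mu$ is bi-R-diagonal whenever $\mu$ is.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:CNS}, the left-hand side is the sum of $\kappa^\mu_\pi(w)\kappa^\nu_\sigma(w)$ over those $\pi$ and $\sigma\le\K(\pi)$ for which $(\pi\cup\sigma)\vee\widehat0$ has one block. For $\pi=1_w$ this condition always holds, and these terms add up to $\omega(w)\kappa^\mu(w)$.

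Let $\pi\ne1_w$ satisfy $\kappa^\mu_\pi(w)\ne0$, so that all blocks of $\pi$ are alternating. There are cyclically consecutive letters $i,i+1$ that are both unstarred or both starred. Reversing the orientation of the circle exchanges the two cases, so assume the first. Let $j$ be the cyclic successor of $i$ in its block. It is starred, so $j\ne i,i+1$. The companion of $i$ precedes $i$ and that of $j$ follows $j$. Hence the open arc from $i$ to $j$ is a non-empty proper union of blocks of $\widehat0$. It is also a union of blocks of the non-crossing partition $\pi\cup\sigma$. The join therefore has at least two blocks, and $\pi$ does not contribute.
\end{proof}

We now introduce the multipliers that will turn out to be relevant to \eqref{eq:inv}.

\begin{definition}
An operator $Z$ is \emph{quasi-unitary} if $\varphi((Z^*Z-1)^2)=\varphi((ZZ^*-1)^2)=0$, that is, if $Z^*Z\xi=ZZ^*\xi=\xi$. A pair, or its distribution, is quasi-unitary if both of its operators are. It is \emph{aperiodic} if, in addition, each of $a,b,c,d$ either equals $1$ or has modulus less than $1$.
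\end{definition}

If $\varphi$ is faithful on the unital $*$-algebra generated by $Z$, then quasi-unitary means unitary. For a quasi-unitary pair, $Z\xi$, $Z^*\xi$, $W\xi$ and $W^*\xi$ are unit vectors. So all factors of $\omega(w)$ have modulus at most $1$, and the equality case of the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\begin{gathered}
|a|=1\ \Rightarrow\ Z\xi=a\xi,\ Z^*\xi=\bar a\xi,\qquad
|b|=1\ \Rightarrow\ W\xi=b\xi,\ W^*\xi=\bar b\xi,\\
|c|=1\ \Rightarrow\ Z\xi=cW\xi,\qquad
|d|=1\ \Rightarrow\ W^*\xi=dZ^*\xi.
\end{gathered}
\end{equation}
In particular, $|a|=1$ exactly when $Z$ has the $*$-distribution of a scalar.

When $|c|=|d|=1$, multiplication by $\nu$ is diagonal in the coordinates $\beta$. Put
\[
\theta(x)=d,\qquad\theta(y^*)=c,\qquad\theta(x^*)=\theta(y)=1.
\]

\begin{proposition}\label{prop:beta}
Let $\nu$ be quasi-unitary with $|c|=|d|=1$. For every distribution $\mu$ and every alternating word $w=w_1\cdots w_n$,
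\[
\beta^{\nu\odot\mu}(w)=\theta(w_1)\,\overline{\theta(w_n^*)}\,\beta^\mu(w).
\]
\end{proposition}

\begin{proof}
Work in the free product model, and let $H$ be the space of $(X,Y)$. On $H$ we have
\[
Z^*Z=WW^*=1,\qquad Z^*ZW^*=W^*,\qquad WW^*Z=Z.
\]
Indeed, these hold on $H^\circ$ by (F3), and on $\xi$ by quasi-unitarity and \eqref{eq:CS}. Put $\Theta_x=ZW^*$, $\Theta_{y^*}=W^*Z$ and $\Theta_{x^*}=\Theta_y=1$. Writing $X'=ZX$ and $Y'=YW$ and using (F1) and (F2), we obtain on $H$
\begin{align*}
X'^*X'&=X^*X,&X'Y'^*&=\Theta_xXY^*,&X'X'^*\Theta_x&=\Theta_xXX^*,&Y'X'^*\Theta_x&=YX^*,\\
Y'Y'^*&=YY^*,&Y'^*X'&=\Theta_{y^*}Y^*X,&Y'^*Y'\Theta_{y^*}&=\Theta_{y^*}Y^*Y,&X'^*Y'\Theta_{y^*}&=X^*Y.
\end{align*}
That is, $p(X',Y')\Theta_{s_2^*}=\Theta_{s_1}p(X,Y)$ on $H$ for each alternating word $p=s_1s_2$.

Let $J_0$ be the inclusion of $H$ in the free product. Define $J_1\xi=\xi$ and $J_1h=Z\xi\otimes h\otimes W^*\xi$ for $h\in H^\circ$. Both maps fix $\xi$ and intertwine the projections $Q$. By (F3) and \eqref{eq:CS}, $\Theta_s=J_{e(s)}\Delta_s$ on $H$, where $\Delta_s$ is the unitary $\theta(s)P+Q$. Therefore
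\[
p(X',Y')J_{e(s_2^*)}=J_{e(s_1)}\,\Delta_{s_1}\,p(X,Y)\,\Delta_{s_2^*}^*.
\]
By Lemma \ref{lem:pieces}, this identity can be applied successively to the pieces of $w$, starting from the last. Every $\Delta$ adjacent to a $Q$ disappears. The two outer ones produce the factors $\theta(w_1)$ and $\overline{\theta(w_n^*)}$.
\end{proof}

We turn to the powers $\nu^{\odot n}$. A quasi-unitary operator need not be a contraction, but free products of such operators do not grow.

\begin{lemma}\label{lem:bound}
If $\nu$ is quasi-unitary, then so is each $\nu^{\odot n}$, and $\sup_n|\nu^{\odot n}(w)|<\infty$ for every word $w$.
\end{lemma}

\begin{proof}
Let $N\ge4$. Compressing $Z$ and $W$ to the span of the vectors $v(Z,W)\xi$, for words $v$ of length at most $N$, does not change the moments of order at most $N$. By \eqref{eq:prod} it does not change those of $\nu^{\odot n}$ either. We may thus assume that $Z$ and $W$ are bounded.

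Let $Z_1,Z_2$ be bounded quasi-unitary operators on $H_1,H_2$, acting on the left of the free product, and put $D_i=Z_i^*Z_i-1$. Then
\[
(Z_1Z_2)^*(Z_1Z_2)-1=D_2+Z_2^*D_1Z_2.
\]
This operator kills $\xi$, since $D_1$ vanishes on $H_2$. The same applies to the product $Z_2^*Z_1^*$, so $Z_1Z_2$ is quasi-unitary.

As $D_1$ is self-adjoint and kills $\xi$, its range lies in the span of the tensors that begin in $H_1^\circ$. Hence $Z_2Z_2^*D_1=D_1$ by (F3). It follows that
\[
D_2Z_2^*D_1Z_2=Z_2^*(Z_2Z_2^*-1)D_1Z_2=0\quad\text{and}\quad(Z_2^*D_1Z_2)^k=Z_2^*D_1^kZ_2\quad(k\ge1).
\]
The second identity and the spectral radius formula give $\|Z_2^*D_1Z_2\|\le\|D_1\|$. The first shows that the two self-adjoint summands have orthogonal ranges. Thus
\[
\|(Z_1Z_2)^*(Z_1Z_2)-1\|\le\max(\|D_1\|,\|D_2\|).
\]
The same argument applies to right operators. By induction, each $\nu^{\odot n}$ is the distribution of a quasi-unitary pair whose norms are bounded independently of $n$.
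\end{proof}

The following theorem supplies the substitute for the bi-Haar unitary pair. For products of single free unitaries, see \cite{Kar}.

\begin{theorem}\label{thm:conv}
If $\nu$ is aperiodic, then $\nu^{\odot n}$ converges to a quasi-unitary distribution $\eps$, and
\[
\nu\odot\eps=\eps\odot\nu=\eps\odot\eps=\eps.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:prod} and \eqref{eq:mc}, $(\nu\odot\mu)(w)$ equals $\omega(w)\mu(w)$ plus a linear combination of products $\mu(v_1)\cdots\mu(v_k)$ with $k\ge2$. The lengths of the $v_i$ add up to that of $w$, and the coefficients depend only on $\nu$.

Regard the moments as commuting indeterminates. This substitution defines a linear map $L$ on the finite-dimensional span of the monomials of total length $N$. It sends each monomial to a multiple of itself plus monomials with more factors. So $L$ is triangular, and its eigenvalues are products of weights. By aperiodicity, each eigenvalue equals $1$ or lies in the open unit disc.

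For $w$ of length $N$, the number $\nu^{\odot(n+1)}(w)$ is obtained by applying $L^n$ to the indeterminate $\mu(w)$ and evaluating at $\nu$. By the Jordan decomposition, it is a polynomial in $n$ plus a term that tends to zero. By Lemma \ref{lem:bound} the polynomial is constant, which proves convergence. Positivity and quasi-unitarity pass to the limit, and the identities follow from the continuity of $\odot$.
\end{proof}

In order to compute $\eps$ for unitaries, we attach four analytic functions to a pair of unitaries $(u,v)$ on a Hilbert space. Put $A=uv^*$ and $B=v^*u$. For $|z|<1$ and $p,q\in\C$, the system
\begin{equation}\label{eq:system}
f=p\xi+zQB^*g,\qquad g=q\xi+zQAf
\end{equation}
has a unique solution, given by a Neumann series. The \emph{scattering functions} $t,t',r,r'$ of $(u,v)$ are defined by
\[
\langle Af,\xi\rangle=t(z)p+r(z)q,\qquad\langle B^*g,\xi\rangle=r'(z)p+t'(z)q.
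\]
They satisfy $t(0)=d$, $t'(0)=\bar c$ and $r(0)=r'(0)=0$. Since $A$ and $B$ are unitary,
\begin{equation}\label{eq:contr}
|tp+rq|^2+|r'p+t'q|^2=|p|^2+|q|^2-(1-|z|^2)\big(\|QAf\|^2+\|QB^*g\|^2\big)\le|p|^2+|q|^2.
\end{equation}
In particular $|r(z)|,|r'(z)|\le|z|$, by the Schwarz lemma. The composition law in part (iii) below is the star product of Redheffer \cite{Red}.

\begin{proposition}\label{prop:scat}\leavevmode
\begin{enumerate}[(i)]
\item The scattering functions of $(u,v)$ determine $\varphi(w(u,v))$ for all alternating words $w$.
\item If $t=t'=0$, then
\[
\sum_{k\ge0}\varphi\big((uv^*u^*v)^k\big)z^{2k}=\frac1{1-zr(z)},\qquad
\sum_{k\ge0}\varphi\big((u^*vuv^*)^k\big)z^{2k}=\frac1{1-zr'(z)}.
\]
\item If $(u_1,v_1)$ and $(u_2,v_2)$ are $*$-bi-free pairs of unitaries, then $(u_1u_2,v_2v_1)$ has scattering functions
\[
t=\frac{t_1t_2}{1-r_1'r_2},\quad t'=\frac{t_1't_2'}{1-r_1'r_2},\quad
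r=r_1+\frac{t_1t_1'r_2}{1-r_1'r_2},\quad r'=r_2'+\frac{t_2t_2'r_1'}{1-r_1'r_2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The four functions are the generating series of the terms $z^{k-1}\langle C_1Q\cdots QC_k\xi,\xi\rangle$, where $C_1,\dots,C_k$ alternate between $A$ and $B^*$. The terms with $k$ odd make up $t$ and $t'$. Those with $k$ even make up $r$ if $C_1=A$, and $r'$ if $C_1=B^*$. Inserting $1=P+Q$ between the factors expresses $\varphi(C_1\cdots C_k)$ through these coefficients. If $t=t'=0$, only splittings into segments of even length survive, which gives (ii).

By Lemma \ref{lem:pieces}, an alternating word in $(u,v)$ is a product of factors taken alternately from $\{A,B\}$ and $\{A^*,B^*\}$. After cancellation it is $1$, a product $C_1\cdots C_k$ as above, or the adjoint of one. This proves (i).

For (iii) we use the free product model. By (F2), $A=A_1A_2$ and $B=B_1B_2$. By (F3), for $i\ne j$ we have $A_i=B_i$ and $A_i^*=B_i^*$ on $H_j^\circ$, and these operators map $H_j^\circ$ into $\xi^\perp$. Given $p$ and $q$, put
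\[
p_1=\frac{t_2p+r_2t_1'q}{1-r_1'r_2},\qquad q_2=\frac{r_1't_2p+t_1'q}{1-r_1'r_2},
\]
so that $p_1=t_2p+r_2q_2$ and $q_2=r_1'p_1+t_1'q$. Let $(f_1,g_1)$ solve \eqref{eq:system} for the first pair with data $(p_1,q)$, and let $(f_2,g_2)$ solve it for the second pair with data $(p,q_2)$. Set
\[
f=f_2+A_2^*Qf_1,\qquad g=g_1+B_1Qg_2.
\]
The choice of $p_1$ and $q_2$ gives $A_2f=f_1+QA_2f_2$ and $B_1^*g=g_2+QB_1^*g_1$. Hence
\[
Af=A_1f_1+B_1QA_2f_2,\qquad B^*g=B_2^*g_2+A_2^*QB_1^*g_1.
\]
Applying $zQ$ yields $zQAf=g-q\xi$ and $zQB^*g=f-p\xi$, so $(f,g)$ solves \eqref{eq:system} for the product. Taking inner products with $\xi$ yields $\langle Af,\xi\rangle=t_1p_1+r_1q$ and $\langle B^*g,\xi\rangle=r_2'p+t_2'q_2$, which are the stated formulas.
\end{proof}

\section{Joint $*$-Distributions of Invariant Pairs}\label{sec:distr}

This section contains the characterizations of bi-R-diagonality and the solution of \eqref{eq:inv}. We start with the moment condition. A \emph{run} of a word is a maximal interval of the (linear) $\chi$-order along which starred and unstarred letters alternate. Centring the runs of even length produces the number
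\[
\mu^\circ(w)=\sum_{\mathcal S}(-1)^{|\mathcal S|}\,\mu\big(w|_{(\bigcup\mathcal S)^c}\big)\prod_{I\in\mathcal S}\mu(w|_I),
\]
where $\mathcal S$ ranges over all sets of runs of even length.

\begin{theorem}\label{thm:moments}
A distribution $\mu$ is bi-R-diagonal if and only if $\mu^\circ(w)=0$ for every non-empty word $w$.
\end{theorem}

\begin{proof}
Runs are intervals. So, up to its sign, the term indexed by $\mathcal S$ is the sum of $\kappa^\mu_\pi(w)$ over those $\pi\in\BNC(w)$ for which every $I\in\mathcal S$ is a union of blocks. By inclusion and exclusion, $\mu^\circ(w)$ is the sum of $\kappa^\mu_\pi(w)$ over those $\pi$ for which no run of even length is a union of blocks.

We claim that if all blocks of $\pi$ are alternating, then some run is a union of blocks; such a run necessarily has even length. Suppose not. Then some block has consecutive elements $i<j$ in different runs, and we choose them with $j-i$ minimal. The letters strictly between $i$ and $j$ form a union of blocks, and by minimality each of these blocks lies in a single run. A run situated strictly between $i$ and $j$ would thus be a union of blocks. So $i$ and $j$ lie in adjacent runs.

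Give unstarred letters the sign $+1$ and starred letters the sign $-1$. Let $k$ be the last letter of the run of $i$, and let $s$ be the common sign of $k$ and $k+1$. The signs over $\{i,\dots,j\}$ add up to $0$. The signs over each of $\{i,\dots,k\}$ and $\{k+1,\dots,j\}$ add up to $0$ or $s$, so both sums are $0$. Then $i$ and $j$ both have sign $-s$, although they are consecutive in an alternating block. This proves the claim.

The claim shows that $\mu^\circ$ vanishes when $\mu$ is bi-R-diagonal. If $\mu$ is not bi-R-diagonal, let $w$ be a shortest non-alternating word with $\kappa^\mu(w)\ne0$. By the claim, no $\pi\ne1_w$ contributes to $\mu^\circ(w)$. The partition $1_w$ does contribute, because $w$ is not a single run of even length. Hence $\mu^\circ(w)=\kappa^\mu(w)\ne0$.
\end{proof}

We now take up the invariance equation, beginning with the constraint that it places on the multiplier.

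\begin{proposition}\label{prop:forced}
If some non-degenerate distribution is $\nu$-invariant, then $\nu$ is quasi-unitary.
\end{proposition}

\begin{proof}
The operators $Z$ and $X$ are $*$-free, and $ZX$ has the $*$-distribution of $X$. Put $p=\varphi(X^*X)$ and $q=\varphi(XX^*)$, both non-zero. Comparing moments of order two gives $\varphi(Z^*Z)=\varphi(ZZ^*)=1$.

If $D$ is centred and free from $\{S_1,S_2,S_3\}$, then
\[
\varphi(S_1DS_2)=0\quad\text{and}\quad\varphi(S_1DS_2DS_3)=\varphi(S_1S_3)\varphi(S_2)\varphi(D^2).
\]
Applying this with $D=Z^*Z-1$ and with $D=XX^*-q$, we find
\begin{align*}
\varphi\big((X^*Z^*ZX)^2\big)&=\varphi\big((X^*X)^2\big)+pq\,\varphi\big((Z^*Z-1)^2\big),\\
\varphi\big((ZXX^*Z^*)^2\big)&=\varphi\big((XX^*)^2\big)+q^2\varphi\big((ZZ^*-1)^2\big).
\end{align*}
So $Z$ is quasi-unitary. The same argument applies to $W^*$ and $Y^*$.
\end{proof}

Invariance under a single pair, neither of whose operators is distributed as a scalar, already forces bi-R-diagonality.

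\begin{theorem}\label{thm:rigid}
Let $(Z,W)$ and $(X,Y)$ be $*$-bi-free pairs such that:
\begin{enumerate}[(a)]
\item $(X,Y)$ is non-degenerate, or $(Z,W)$ is quasi-unitary,
\item $|\varphi(Z)|\ne1$ and $|\varphi(W)|\ne1$,
\item $(ZX,YW)$ and $(X,Y)$ have the same joint $*$-distribution.
\end{enumerate}
Then $(X,Y)$ is bi-R-diagonal.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:forced}, $(Z,W)$ is quasi-unitary in either case, so $|a|,|b|<1$. Suppose that $w$ is a shortest non-alternating word with $\kappa^\mu(w)\ne0$. Lemma \ref{lem:lead} gives $\omega(w)=1$. However, some slot of $w$ contains exactly one companion, so $|\omega(w)|\le\max(|a|,|b|)<1$.
\end{proof}

Hypothesis (b) is needed for every quasi-unitary pair, as the next example shows.

\begin{example}\label{ex:scalar}
Let $\nu$ be quasi-unitary with $|a|=1$. Let $X$ be a normal operator uniformly distributed on the unit disc, and let $Y=0$. By \eqref{eq:CS}, $ZX$ is distributed as $aX$, so $(X,Y)$ is $\nu$-invariant. It is not bi-R-diagonal, since $\kappa^\mu(xxx^*x^*)=\frac13-\frac14\ne0$. The case $|b|=1$ is symmetric.
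\end{example}

We can now say exactly when the conclusion of \cite[Theorem 4.6]{Kat} holds.

\begin{theorem}\label{thm:test}
Let $\nu$ be an arbitrary distribution.
\begin{enumerate}[(i)]
\item Every bi-R-diagonal distribution is $\nu$-invariant if and only if $\nu$ is quasi-unitary and $c=d=1$.
\item The $\nu$-invariant distributions are exactly the bi-R-diagonal ones if and only if $\nu$ is quasi-unitary, $c=d=1$ and $|a|<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The bi-Haar distribution is bi-R-diagonal and non-degenerate, and it takes the value $1$ on $y^*x$ and $xy^*$. If it is $\nu$-invariant, then $\nu$ is quasi-unitary by Proposition \ref{prop:forced}, and $c=d=1$ by \eqref{eq:prod}.

Conversely, assume these conditions and let $\mu$ be bi-R-diagonal. Then $\nu\odot\mu$ is bi-R-diagonal by Lemma \ref{lem:lead}, and it agrees with $\mu$ on alternating words by Proposition \ref{prop:beta}. So $\nu\odot\mu=\mu$, which proves (i). Under these conditions $a=b$ by \eqref{eq:CS}, and (ii) follows from Theorem \ref{thm:rigid} and Example \ref{ex:scalar}.
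\end{proof}

\begin{example}
Each of the following pairs satisfies the conditions in (ii), and can therefore replace the bi-Haar unitary pair.
\begin{enumerate}[(a)]
\item $Z=W=\operatorname{diag}(1,-1)$ in $\mathcal M_2(\C)$, with any faithful state.
\item The non-commuting permutation matrices of the cycles $(0\,1\,2)$ and $(0\,1\,3\,2)$ on $\C^4$, with $\xi=e_0$.
\item $Z=W$ equal to the nilpotent Jordan block on $\C^3$, with $\xi$ the middle basis vector.
\end{enumerate}
\end{example}

The next theorem describes all solutions for every quasi-unitary multiplier. By Proposition \ref{prop:forced}, the remaining multipliers have no non-degenerate solution.

\begin{theorem}\label{thm:all}
Let $(Z,W)$ be a quasi-unitary pair with distribution $\nu$.
\begin{enumerate}[(i)]
\item Suppose that $|c|=|d|=1$ and $c\ne d$. Then $\mu$ is $\nu$-invariant if and only if it is bi-R-diagonal and $\beta^\mu(w)=0$ for every alternating word $w=w_1\cdots w_n$ with $\theta(w_1)\ne\theta(w_n^*)$.
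\item In all other cases, there are $\alpha_l,\alpha_r\in\T$ such that the distribution $\nu_0$ of $(\bar\alpha_lZ,\bar\alpha_rW)$ is aperiodic. Let $(U,V)$ have distribution $\eps=\lim_n\nu_0^{\odot n}$. Then the $\nu$-invariant distributions are exactly those of the pairs
\[
(UX_0,\,Y_0V),
\]
where $(X_0,Y_0)$ is $*$-bi-free from $(U,V)$ and has the same distribution as $(\alpha_lX_0,\alpha_rY_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (i), \eqref{eq:CS} gives $a=cb=db$, so $a=b=0$. By Theorem \ref{thm:rigid}, every invariant distribution is bi-R-diagonal. By Lemma \ref{lem:lead}, a bi-R-diagonal $\mu$ is invariant if and only if $\beta^{\nu\odot\mu}=\beta^\mu$ on alternating words. The assertion now follows from Proposition \ref{prop:beta}.

In case (ii), the parameters of $\nu_0$ are $\bar\alpha_la$, $\bar\alpha_rb$, $\bar\alpha_l\alpha_rc$ and $\bar\alpha_l\alpha_rd$. If $|a|=1$ or $|b|=1$, then $c=d=a\bar b$ by \eqref{eq:CS}. We then take $\alpha_l=a$ if $|a|=1$ and $\alpha_r=b$ if $|b|=1$, and set any remaining phase equal to $1$. If $|a|,|b|<1$, the set $\{c,d\}$ contains at most one number of modulus $1$. We take $\alpha_l$ to be that number if it exists and $1$ otherwise, and we take $\alpha_r=1$. In each case $\nu_0$ is aperiodic, so $\eps$ exists by Theorem \ref{thm:conv}.

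Let $\delta$ be the distribution of the scalar pair $(\alpha_l,\alpha_r)$. It commutes with every distribution, and $\nu=\delta\odot\nu_0$. If $\delta\odot\mu_0=\mu_0$, then
\[
\nu\odot(\eps\odot\mu_0)=(\nu_0\odot\eps)\odot(\delta\odot\mu_0)=\eps\odot\mu_0.
\]
Conversely, let $\mu$ be invariant, and choose $n_k\to\infty$ with $(\alpha_l^{n_k},\alpha_r^{n_k})\to(1,1)$. Then
\[
\mu=\lim_k\delta^{\odot n_k}\odot\nu_0^{\odot n_k}\odot\mu=\eps\odot\mu.
\]
Hence $\nu_0\odot\mu=\mu$, and therefore $\delta\odot\mu=\nu\odot\mu=\mu$. So we may take $\mu_0=\mu$.
\end{proof}

\begin{remark}
Case (i) occurs for all $c\ne d$ in $\T$: take the cyclic shift $Z$ on $\C^3$, with $W=Z\operatorname{diag}(\bar c,1,\bar d)$ and $\xi=e_0$.

The theorem also covers the other order of multiplication, considered in \cite[Example 4.7]{Kat}. Indeed, $(ZX,WY)$ is distributed as $(X,Y)$ exactly when $(X,Y^*)$ is invariant under the distribution of $(Z,W^*)$.
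\end{remark}

When no parameter has modulus $1$, the solutions can be recognized directly from their moments.

\begin{proposition}\label{prop:generic}
Let $\nu$ be quasi-unitary with $|a|,|b|,|c|,|d|<1$, and let $\eps=\lim_n\nu^{\odot n}$. Then $\mu$ is $\nu$-invariant if and only if:
\begin{enumerate}[(a)]
\item $\mu$ is bi-R-diagonal,
\item $\mu$ vanishes on all words with an odd number of left letters,
\item for every alternating word $w$ that has a positive even number of letters on each side, and whose first left letter is $x$,
\[
\mu(w)={\sum_\pi}'\kappa^\mu_\pi(w)\,\eps_{\K(\pi)}(w).
\]
The sum is over those $\pi\in\BNC(w)$ with no block containing both left and right letters, so it involves $\mu$ only through the separate $*$-distributions of $X$ and $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu$ be invariant. Then (a) holds by Theorem \ref{thm:rigid}. If $w$ were a shortest word violating (b), only $1_w$ would contribute to \eqref{eq:mc} and \eqref{eq:prod}, forcing $\omega(w)=1$. But some slot of $w$ contains exactly one left companion, so $|\omega(w)|<1$. Thus (b) holds. In particular, $\eps$ satisfies (a) and (b).

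Now let $\mu$ satisfy (a) and (b). Then so does $\eps\odot\mu$, by Lemma \ref{lem:lead} and \eqref{eq:prod}. By Theorem \ref{thm:conv}, $\mu$ is invariant if and only if $\eps\odot\mu=\mu$. It remains to compare these two distributions on an alternating word $w$ of length $n$ with an even number $p$ of left letters. In \eqref{eq:prod} we need only consider partitions $\pi$ whose blocks each have an even number of left letters. The blocks of $\K(\pi)$ are alternating, being unions of full slots. Also, $\eps$ equals $1$ on one-sided alternating words, by quasi-unitarity.

If $p\in\{0,n\}$, it follows that $(\eps\odot\mu)(w)=\mu(w)$. Let $0<p<n$, and suppose first that the letter $1$ is $x^*$. Then the companions occupy the odd slots. Odd slots $k<p<l$ are never joined in $\K(\pi)$, since $\{k+1,\dots,l\}$ has an odd number of left letters. So the blocks of $\K(\pi)$ are one-sided, and again $(\eps\odot\mu)(w)=\mu(w)$.

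If the letter $1$ is $x$, the companions occupy the even slots, and only the slots $p$ and $n$ contain an odd number of left companions. By (b) for $\eps$, we have $\eps_{\K(\pi)}(w)=0$ unless these two slots are joined, that is, unless the right letters form a union of blocks of $\pi$. Hence $(\eps\odot\mu)(w)$ is the sum in (c).
\end{proof}

For commuting unitaries there is a single criterion, valid for all values of the parameters.

\begin{proposition}\label{prop:comm}
Let $\nu$ be the distribution of two commuting unitaries. Then $\mu$ is $\nu$-invariant if and only if $\kappa^\mu(w)=0$ for every word $w$ with $\omega(w)\ne1$.
\end{proposition}

\begin{proof}
Let $\pi\in\BNC(w)$ satisfy $\omega(w|_V)=1$ for all $V\in\pi$. Every factor of these weights has modulus $1$. So the monomial in $Z,W$ occupying any slot of any $w|_V$ has $\xi$ as an eigenvector, with that factor as its eigenvalue.

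Two companions that share a slot of $w|_V$ lie in the same block of $\K(\pi)$, because the letters between cyclically consecutive elements of $V$ form a union of blocks. Each block of $\K(\pi)$ is therefore a union of such slots. By commutativity, $\nu_{\K(\pi)}(w)=\prod_{V}\omega(w|_V)=1$.

Consequently, if the stated condition holds for all words shorter than $w$, then \eqref{eq:prod} gives
\[
(\nu\odot\mu)(w)-\mu(w)=(\omega(w)-1)\kappa^\mu(w).
\]
Both implications follow by induction on the length.
\end{proof}

Without commutativity this criterion fails, and the solutions depend on more than the four parameters.

\begin{example}
Let $\nu$ be as in Proposition \ref{prop:generic}, let $\mu$ be invariant and let $w=xy^*x^*y$, so that $\omega(w)=\bar cd\ne1$. Only $1_w$ and the partition into left and right letters contribute to \eqref{eq:mc} and \eqref{eq:prod}. Equating the two sums gives
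\[
\kappa^\mu(w)=\frac{\varphi(ZW^*Z^*W)-1}{1-\bar cd}\,\varphi(XX^*)\varphi(Y^*Y).
\]
If $Z$ and $W$ are free Haar unitaries and $\mu=\eps$, this cumulant equals $-1$.
\end{example}

We next compute the limit $\eps$ for unitaries. If $\varphi$ is faithful on each of the unital $*$-algebras generated by $Z$ and by $W$, then a quasi-unitary pair consists of unitaries, and these commute when $|a|=1$ or $|b|=1$. For such states, Theorem \ref{thm:all}, Proposition \ref{prop:comm} and the following theorem therefore describe the solutions without any limiting procedure.

\begin{theorem}\label{thm:limit}
Let $\nu$ be an aperiodic distribution of a pair of unitaries, with $|a|,|b|<1$ and scattering functions $t,t',r,r'$. Then $\eps=\lim_n\nu^{\odot n}$ is the unique bi-R-diagonal distribution of a pair of unitaries whose scattering functions $T,T',R,R'$ are as follows.
\begin{enumerate}[(i)]
\item $T=1$ if $d=1$, and $T=0$ otherwise. Likewise $T'=1$ if $c=1$, and $T'=0$ otherwise.
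\item If $c=1$ or $d=1$, then $R=R'=0$.
\item If $|c|,|d|<1$, then $R$ and $R'$ are the unique power series without constant term such that
\[
(R-r)(1-r'R)=tt'R,\qquad(R'-r')(1-rR')=tt'R'.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The unitary relations pass to the limit, and $\eps$ is bi-R-diagonal by Theorems \ref{thm:conv} and \ref{thm:rigid}. By Proposition \ref{prop:scat}(i), it is determined by its scattering functions.

Applying Proposition \ref{prop:scat}(iii) to $\nu\odot\eps=\eps$ gives $(1-r'R-t)T=0$. If $d\ne1$, the first factor is non-zero at the origin, so $T=0$. If $d=1$, then $T(0)=\lim_nd^n=1$. In that case \eqref{eq:contr} and the maximum principle give $T=1$. A contractive matrix with an entry equal to $1$ vanishes on the rest of that row and column, so $R=R'=0$. The same reasoning applies to $T'$ and $c$. This proves (i) and (ii).

The equations in (iii) come from Proposition \ref{prop:scat}(iii), applied to $\nu\odot\eps=\eps$ and to $\eps\odot\nu=\eps$. Each expresses $1-\bar cd$ times the $k$-th coefficient of the unknown series in terms of its lower coefficients. The solutions are therefore unique.
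\end{proof}

Of the five commuting idempotents in \cite{HH}, two are centred: the bi-Haar unitary pair and the pair of classically independent Haar unitaries. Without commutativity the list is as follows.

\begin{corollary}\label{cor:idem}
The distributions $\eps=\eps\odot\eps$ of pairs of unitaries $(U,V)$ with $\varphi(U)=\varphi(V)=0$ are all bi-R-diagonal. They consist of:
\begin{enumerate}[(i)]
\item the bi-Haar distribution, for which $(c,d)=(1,1)$,
\item exactly one distribution with $(c,d)=(1,0)$, and exactly one with $(c,d)=(0,1)$,
\item for each pair $(m_1,m_2)$ of probability measures on $\T$, exactly one distribution with $c=d=0$ in which $UV^*U^*V$ has law $m_1$ and $U^*VUV^*$ has law $m_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The parameters are multiplicative, so an idempotent has $c,d\in\{0,1\}$. It is thus aperiodic, and it is the limit of its own powers. Bi-R-diagonality and the uniqueness statements follow from Theorem \ref{thm:limit} and Proposition \ref{prop:scat}(ii).

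The bi-Haar distribution is idempotent by Theorem \ref{thm:test}. The permutation matrices of $(0\,1\,2)$ and $(0\,1\,3)$, with $\xi=e_0$, have parameters $(0,0,1,0)$, and their inverses have parameters $(0,0,0,1)$. The corresponding limits give (ii).

For (iii), let $m$ be a probability measure on $\T$, and let $\zeta$ denote multiplication by the coordinate on $L^2(m)$. On $L^2(m)\otimes\ell^2(\mathbb Z^2)$, with $\xi=1\otimes e_{0,0}$, define
\[
u(h\otimes e_{j,k})=h\otimes e_{j+1,k},\qquad v^*(h\otimes e_{j,k})=\zeta^{-j}h\otimes e_{j,k+1}.
\]
Let $\nu_m$ be the distribution of $(u,v)$. The $\mathbb Z^2$-grading shows that $a=b=0$ and $t=t'=0$, and both commutators equal $\zeta$. By Proposition \ref{prop:scat}(iii), $\nu_{m_1}\odot\nu_{m_2}$ has $t=t'=0$, the function $r$ of $\nu_{m_1}$ and the function $r'$ of $\nu_{m_2}$. By Theorem \ref{thm:limit}, the limit of its powers has the same scattering functions. By Proposition \ref{prop:scat}(ii), this limit is the required idempotent.
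\end{proof}

We conclude by collecting the characterizations obtained above, which extend \cite[Theorem 4.8]{Kat}.

\begin{theorem}\label{thm:together}
For a pair $(X,Y)$ in $(\mathcal A,\varphi)$ with distribution $\mu$, the following are equivalent:
\begin{enumerate}[(i)]
\item $(X,Y)$ is bi-R-diagonal,
\item $\mu^\circ(w)=0$ for every non-empty word $w$,
\item $\mu$ is $\nu$-invariant for every quasi-unitary $\nu$ with $c=d=1$,
\item $\mu$ is $\nu$-invariant for some quasi-unitary $\nu$ with $|a|,|b|<1$.
\end{enumerate}
If $(X,Y)$ is non-degenerate, they are also equivalent to:
\begin{enumerate}
\item[(v)] $\mu$ is invariant under the distribution of some pair of operators, neither of which has the $*$-distribution of a scalar.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:moments} gives (i)$\Leftrightarrow$(ii), and Theorem \ref{thm:test} gives (i)$\Rightarrow$(iii). Taking a bi-Haar unitary pair shows that (iii) implies (iv) and (v). Theorem \ref{thm:rigid} gives (iv)$\Rightarrow$(i). For a non-degenerate pair, (v)$\Rightarrow$(iv) follows from Proposition \ref{prop:forced} and \eqref{eq:CS}.
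\end{proof}

\end{document}
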